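\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.75cm,bottom=2.75cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp symmetry of constrained minimizers]{Sharp symmetry results for minimizers of \\ constrained quasi-linear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any nonnegative minimizer of a quasi-linear functional under $k$ integral constraints is obtained from its Schwarz symmetrization by translating at most $k$ horizontal layers, and that this is optimal. Nothing is assumed on the smoothness or on the critical points of minimizers. With one constraint, all minimizers of a translation invariant problem have constant sign and are radial and monotone, whereas in a ball radial symmetry can fail.
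\end{abstract}
\maketitle

\section{Introduction and main results}

Let $N\geq 2$ and $1<p<\infty$, and let $\Omega$ denote $\R^N$ or a ball $B_R(0)$. We consider the functional
$$
\E(u)=J(u)-\int_\Omega F(|x|,u),\qquad J(u)=\int_\Omega j(u,|Du|)\in[0,+\infty],
$$
on a class $X\subset W^{1,p}_0(\Omega)$, defined below, which is the whole space under the usual growth conditions. Given $k\geq 0$, $G=(G_1,\dots,G_k)$ and $c\in\R^k$, we study the solutions to
\begin{equation}\label{minpb}
m=\inf_{v\in{\mathcal C}}\E(v),\qquad {\mathcal C}=\Big\{v\in X:\ \int_\Omega G(v)=c\Big\},
\end{equation}
where $m$ is supposed to be finite. The question is whether {\em every} nonnegative solution $u$ is a translate of its Schwarz symmetrization $u^*$.

One group of results relies on the regularity of solutions. It includes the moving plane method of {\sc Gidas}, {\sc Ni} and {\sc Nirenberg} \cite{gnn}, the reflection method of {\sc Lopes} \cite{lopes}, based on unique continuation, and the work of {\sc Brock} \cite{brock04} on $j(s,t)=t^p$, based on rearrangements and the strong maximum principle. Assuming that all minimizers are of class $C^1$, {\sc Mari\c s} \cite{maris} proved for very general problems that they are radial with respect to a subspace of dimension $k$ if $k\leq N-2$. For translation invariant problems with $k\leq N-1$ and $c\neq0$, he obtained an affine subspace of dimension $k-1$. Symmetry, sign and monotonicity of least energy solutions for the $p$-Laplacian were then settled by {\sc Byeon}, {\sc Jeanjean} and {\sc Mari\c s} \cite{bjm}; see \cite{js} for more general operators. {\sc Brock} and {\sc Tak\'a\v c} \cite{bt} proved the radial symmetry of nonnegative $C^1$ minimizers of autonomous problems without constraints in a ball.

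A second group, suited to non-smooth functionals, relies on the identity cases in the P\'olya--Szeg\H o inequality found by {\sc Brothers} and {\sc Ziemer} \cite{bz}. For $k=1$ and $p<N$, {\sc Squassina} \cite[Theorem 1.1]{sq} proved that a nonnegative solution to \eqref{minpb} is a translate of $u^*$ provided that
\begin{equation}\label{Cstar}
\LL^N(C^*)=0,\qquad C^*=\{Du^*=0\}\cap\{0<u^*<{\rm esssup}\,u\}.
\end{equation}
There $j(s,\cdot)$ is strictly convex, $j$ is smooth with growth conditions on its derivatives, and the constraint is nondegenerate. {\sc Hajaiej} and {\sc Kr\"omer} \cite{hk} removed the smoothness of $j$ and treated systems with several constraints in $\R^N$, still requiring strict convexity and \eqref{Cstar}. Condition \eqref{Cstar} concerns the unknown solution. If it fails, the level sets of an extremal of the P\'olya--Szeg\H o inequality are still balls, but their centers may fill a whole curve \cite{bz}; the displacement was estimated in \cite{cf,bf}. In this paper we drop \eqref{Cstar} and determine what remains true for minimizers.

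Functions are extended by zero outside $\Omega$, and level sets are identified up to null sets. Our assumptions are the following.

\subsubsection{Assumptions on $j$}
The function $j:\R\times\R^+\to\R^+$ is Borel and, for every $s\in\R$,
\begin{equation}\label{j1}
j(s,0)=0,\qquad \text{$j(s,\cdot)$ is convex and strictly increasing.}
\end{equation}

\subsubsection{Assumptions on $F$}
We have $F(r,s)=\int_0^sf(r,t)\,dt$, where $f$ is measurable and
\begin{gather}
|f(|x|,s)|\leq a(|x|)+h(s)\qquad\text{for $x\in\Omega$ and $s\in\R$,}\label{f1}\\
\text{$f(\cdot,s)$ is nonincreasing for every $s>0$.}\label{f2}
\end{gather}
Here $0\leq h\in L^1_{\rm loc}(\R)$ and $0\leq a\in L^{q'}(\Omega)$, for some $q\in(1,\infty)$ with $W^{1,p}_0(\Omega)\subset L^q(\Omega)$.

\subsubsection{Assumptions on $G$}
We have $G(s)=\int_0^sg(t)\,dt$, where $g:\R\to\R^k$ is measurable and
\begin{equation}\label{g1}
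|g(s)|\leq h(s)\qquad\text{for $s\in\R$.}
\end{equation}
We put $H(s)=|\int_0^sh|$ and $X=\{u\in W^{1,p}_0(\Omega):H(u)\in L^1(\Omega)\}$. The setting of \cite{sq} is covered by $q=p^*=Np/(N-p)$ and $h(s)=C|s|^{p-1}+C|s|^{p^*-1}$, in which case $X=W^{1,p}_0(\Omega)$.

\medskip
Let $u\geq0$, $u\not\equiv0$ and $M={\rm esssup}\,u\leq+\infty$. We say that $u$ {\em consists of $\ell$ layers with centers $y_1,\dots,y_\ell$} if $y_i\neq y_{i+1}$ for $i<\ell$ and there are levels $0=t_0<\dots<t_\ell=M$ such that $\{u>t\}=y_i+\{u^*>t\}$ for $t_{i-1}<t<t_i$. In this case
$$
u(x)=\sum_{i=1}^\ell\min\big\{(u^*(x-y_i)-t_{i-1})^+,\ t_i-t_{i-1}\big\}.
$$
Thus $\ell=1$ means that $u$ is a translate of $u^*$. The zero function has no layers. Under assumptions \eqref{j1}--\eqref{g1}, we prove the following results.

\begin{theorem}\label{main}
Any nonnegative solution $u$ to \eqref{minpb} consists of finitely many layers, and at most $k$ of them have a center different from the origin. In particular, $u$ is a translate of $u^*$ unless $\LL^N(\{u=t\})>0$ for some $t\in(0,M)$.
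\end{theorem}

For translation invariant problems no sign condition is needed.

\begin{theorem}\label{auto}
Let $\Omega=\R^N$, let $F$ be independent of $x$, and let $u$ be any solution to \eqref{minpb}. If $u$ changes sign, assume also that, for some nondecreasing $\alpha:\R^+\to\R^+$,
\begin{equation}\label{j2}
j(s,t)\leq\alpha(|s|)t^p\qquad\text{for $s\in\R$ and $t\geq0$.}
\end{equation}
Then $u^+$ and $u^-$ consist of at most $k$ layers altogether. In particular, if $k=1$, then $u$ or $-u$ is a translate of $|u|^*$.
\end{theorem}

Both bounds are attained. In fact, every sequence of centers allowed by Theorem~\ref{main} occurs.

\begin{theorem}\label{sharp}
Let $j(s,t)=t^p$, let $y_1,\dots,y_\ell\in\R^N$ with $y_i\neq y_{i+1}$, and let $k$ be the number of indices $i$ with $y_i\neq0$. There are $F$, $G$ and $c$ as above, with $f$ and $g$ continuous in $s$ and bounded by $C|s|^{p-1}$, such that problem \eqref{minpb} on $\R^N$ has a nonnegative solution consisting of $\ell$ layers with centers $y_1,\dots,y_\ell$. If $k=\ell$, then $F$ is independent of $x$.

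If $y_1=0$, such an example also exists on a ball, and there $F$ is independent of $x$ if $k=\ell-1$. For $p<N$, $\ell=2$ and $k=1$, the data on the ball satisfy all the assumptions of \cite{sq}, and the solution is not radially symmetric about any point.
\end{theorem}

Hence \eqref{Cstar} can be deleted from \cite[Theorem 1.1]{sq} in the translation invariant case, but not in general. Without it, the only thing that can happen is the displacement of one single layer.

The centers in Theorem~\ref{main} span a subspace of dimension at most $k$, and those in Theorem~\ref{auto} an affine subspace of dimension at most $k-1$. So, for problem \eqref{minpb}, we recover the conclusions of \cite{maris} without the $C^1$ assumption, in a more precise form which remains meaningful for $k\geq N$. On the other hand, \cite{maris} covers general systems, nonconvex integrands, gradient dependent constraints and sign-changing minimizers in a ball, which we do not treat, and contains examples of optimality in that wider class. Nonradial solutions of elliptic equations in a ball, made of bumps standing on a plateau, are well known \cite{brock00}, \cite[Example 1.1]{bt}. The point of Theorem~\ref{sharp} is that one constraint suffices to turn such a function into a global minimizer.

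The idea of the proof is as follows. The level sets of a minimizer are balls. By folding the set of their centers we obtain a family of minimizers parametrized by the sphere $S^k$. By the Borsuk--Ulam theorem, a fixed hyperplane bisects all the constraints for one member of the family. Its two even reflections are then minimizers, so their level sets are balls too, and this forces all the folded centers onto the hyperplane. Reflection in a bisecting hyperplane is due to {\sc Lopes} \cite{lopes}. Its combination with the Borsuk--Ulam theorem is due to {\sc Mari\c s} \cite{maris}, who keeps the minimizer fixed and varies the hyperplane. Our parametrization of the foldings comes from the proof by {\sc Pinkus} \cite{pinkus} of the Hobby--Rice theorem. No Euler--Lagrange equation is used for Theorems~\ref{main} and~\ref{auto}.

\section{Preliminary facts}

\subsection{Schwarz symmetrization}
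Let $u\in X$ be nonnegative and let $P$ denote the perimeter in $\R^N$. We use the following classical facts, see \cite{afp,bz,maggi}.
\begin{itemize}
\item[(a)] $Du=0$ a.e.\ on $u^{-1}(S)$ if $\LL^1(S)=0$. If $\Sigma$ is a Borel set and $\Theta(s)=\LL^1(\Sigma\cap(0,s))$, then $\Theta(u)\in W^{1,p}(\R^N)$ and $D\Theta(u)=\chi_\Sigma(u)Du$.
\item[(b)] $\int\beta(u)|Du|=\int_0^\infty\beta(t)P(\{u>t\})\,dt$ for every Borel function $\beta\geq0$.
\item[(c)] $P(\{u>t\})\geq P(\{u^*>t\})$ for $0<t<M$, with equality only if $\{u>t\}$ is a ball.
\item[(d)] $u^*\in X$. Hence $u^*(x)=U(|x|)$, with $U$ locally absolutely continuous on $(0,\infty)$.
\end{itemize}
By \eqref{f1} and \eqref{g1}, Fubini's theorem gives the absolutely convergent representations
\begin{equation}\label{cake}
\int_\Omega F(|x|,u)=\int_0^M\!\!\int_{\{u>t\}}f(|x|,t)\,dx\,dt,\qquad
\int_\Omega G(u)=\int_0^Mg(t)\LL^N(\{u>t\})\,dt.
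\end{equation}
In view of \eqref{f2}, it follows that
\begin{equation}\label{FG}
\int_\Omega F(|x|,u^*)\geq\int_\Omega F(|x|,u),\qquad \int_\Omega G(u^*)=\int_\Omega G(u).
\end{equation}

For $0<t<M$, let $r(t)>0$ be the radius of $\{u^*>t\}$. We call $u$ {\em round} if, for every $t\in(0,M)$, there is a point $\xi(t)$ such that $\{u>t\}=B_{r(t)}(\xi(t))$. Since these balls are nested,
\begin{equation}\label{nest}
|\xi(s)-\xi(t)|\leq r(s)-r(t)\qquad\text{for $0<s<t<M$.}
\end{equation}
As $r$ is right-continuous, so is $\xi$. For integrands independent of $s$ the next result is contained in \cite{bz,cf}. We include a proof under assumption \eqref{j1}.

\begin{proposition}\label{PS}
Let $u\in X$ be nonnegative with $J(u)<+\infty$. Then $J(u^*)\leq J(u)$, and equality implies that $u$ is round. In particular, every nonnegative solution to \eqref{minpb} is round.
\end{proposition}

\begin{proof}
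By (d), $U$ maps the set where it has no finite nonzero derivative onto a null set. So there is a Borel set $A$ of full measure in $(0,M)$ such that, for $t\in A$, the value $t$ is taken by $U$ only at $r(t)$, and $\tau(t):=-U'(r(t))\in(0,\infty)$. Let $\beta(t)$ be the right derivative of $j(t,\cdot)$ at $\tau(t)$, and let $\gamma(t)=\beta(t)\tau(t)-j(t,\tau(t))$. These are Borel functions on $A$. By \eqref{j1} we have $\beta>0$, $0\leq\gamma\leq\beta\tau$ and
$$
j(t,y)\geq\beta(t)y-\gamma(t)\quad\text{for all $y\geq0$, with equality for $y=\tau(t)$.}
$$
Let $A_n=\{t\in A:t>1/n,\ \beta(t)\tau(t)\leq n\}$. By (b),
\begin{align*}
\int_{\{u\in A_n\}}j(u,|Du|)&\geq\int_{A_n}\beta(t)P(\{u>t\})\,dt-\int_{\{u\in A_n\}}\gamma(u),\\
\int_{\{u^*\in A_n\}}j(u^*,|Du^*|)&=\int_{A_n}\beta(t)P(\{u^*>t\})\,dt-\int_{\{u^*\in A_n\}}\gamma(u^*).
\end{align*}
The terms in the second line are at most $n\LL^N(\{u>1/n\})$, and the two integrals of $\gamma$ coincide by equimeasurability. We subtract and let $n\to\infty$. By (a), (c) and monotone convergence,
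$$
J(u)\geq J(u^*)+\int_A\beta(t)\big[P(\{u>t\})-P(\{u^*>t\})\big]\,dt\geq J(u^*).
$$
If $J(u)=J(u^*)$, then $\{u>t\}$ is a ball for a.e.\ $t$, by (c). For an arbitrary $t\in(0,M)$ it is an increasing union of balls with bounded radii, hence a ball. The last assertion follows from \eqref{FG}.
\end{proof}

\subsection{Moving the level sets}
The proof of the next lemma uses a horizontal slicing as in \cite{bf}.

\begin{lemma}\label{move}
Let $u\in X$ be round, let $\Sigma_1,\dots,\Sigma_n$ be a Borel partition of $(0,M)$, and let $T_1,\dots,T_n$ be isometries of $\R^N$. Set $\eta(t)=T_i\xi(t)$ for $t\in\Sigma_i$. Assume that $B_{r(t)}(\eta(t))\subset\Omega$ for all $t$ and that
\begin{equation}\label{nest2}
|\eta(s)-\eta(t)|\leq r(s)-r(t)\qquad\text{for $0<s<t<M$.}
\end{equation}
Then there is a round function $v\in X$ with centers $\eta(t)$ such that $v^*=u^*$ and $J(v)=J(u)$. If $|\eta|\leq|\xi|$ on $(0,M)$, or if $F$ is independent of $x$, then $\E(v)\leq\E(u)$.
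\end{lemma}

Notice that $|\eta|\leq|\xi|$ already implies the inclusion of the balls in $\Omega$.

\begin{proof}
Let $B^t=B_{r(t)}(\xi(t))$ and $D^t=B_{r(t)}(\eta(t))$. We choose the representative $u=\int_0^M\chi_{B^t}\,dt$ and define $v=\int_0^M\chi_{D^t}\,dt$. By \eqref{nest2} and the right-continuity of $r$, the open balls $D^t$ decrease and $D^t=\bigcup_{s>t}D^s$. Hence $\{v>t\}=D^t$ and $v^*=u^*$.

Let $\Theta_i(s)=\LL^1(\Sigma_i\cap(0,s))$. Then $\Theta_i(u)=\int_{\Sigma_i}\chi_{B^t}\,dt$ and $\Theta_i(v)=\int_{\Sigma_i}\chi_{D^t}\,dt$, so that
\begin{equation}\label{slice}
\Theta_i(v)\circ T_i=\Theta_i(u).
\end{equation}
By (a), $v=\sum_i\Theta_i(v)\in W^{1,p}(\R^N)$. Since $v$ vanishes outside $\Omega$ and is equimeasurable with $u$, it belongs to $X$. Differentiating \eqref{slice} gives
$$
\big(\chi_{\Sigma_i}(v)|Dv|\big)\circ T_i=\chi_{\Sigma_i}(u)|Du|\qquad\text{a.e.}
$$
At almost every $x$ where the right-hand side is not zero, $u(x)$ is a density point of $\Sigma_i$, again by (a). Then $\Theta_i$ takes the value $\Theta_i(u(x))$ only once, and \eqref{slice} yields $v(T_ix)=u(x)$. Since $j(s,0)=0$, we obtain
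$$
\big(\chi_{\Sigma_i}(v)j(v,|Dv|)\big)\circ T_i=\chi_{\Sigma_i}(u)j(u,|Du|)\qquad\text{a.e.}
$$
Integrating and summing over $i$, we get $J(v)=J(u)$.

The last assertion is clear if $F$ is independent of $x$. Otherwise, by \eqref{cake}, it suffices to show that $\int_{B_r(y')}f(|x|,t)\,dx\geq\int_{B_r(y)}f(|x|,t)\,dx$ when $|y'|\leq|y|$ and $y'\neq y$. The reflection which exchanges $y$ and $y'$ maps $B_r(y)\setminus B_r(y')$ onto $B_r(y')\setminus B_r(y)$. It does not increase $|x|$ on the first set, because the origin lies in the closed half-space containing $y'$. We conclude by \eqref{f2}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

Let $u\not\equiv0$ be a nonnegative solution to \eqref{minpb}. It is round by Proposition~\ref{PS}. We write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, and argue in four steps.

\vskip4pt\noindent
{\bf Step I (a sphere of minimizers).}
For $z=(z_1,\dots,z_{k+1})\in S^k$ define $-\infty=b_0\leq b_1\leq\dots\leq b_{k+1}=+\infty$ by
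$$
b_i=-\cot\big(\pi(z_1^2+\dots+z_i^2)\big).
$$
Let $\phi_z:\R\to\R$ be the continuous function with $\phi_z(0)=0$ and slope $\sgn z_i$ on $(b_{i-1},b_i)$. This interval is empty if $z_i=0$. Thus $\phi_z$ has at most $k+1$ affine pieces, each of slope $\pm1$. In particular it is $1$-Lipschitz and
\begin{equation}\label{zeros}
\text{$\phi_z$ has at most $k$ zeros different from $0$.}
\end{equation}
Moreover $\phi_{-z}=-\phi_z$. If $z^n\to z$, then $\phi_{z^n}'\to\phi_z'$ a.e., so that $\phi_{z^n}\to\phi_z$ pointwise. Set
$$
\eta_z(t)=\big(\phi_z(\xi_1(t)),\xi'(t)\big).
$$
On each of the Borel sets $\Sigma_i=\{t:b_{i-1}\leq\xi_1(t)<b_i\}$, the map $\eta_z$ is the composition of $\xi$ with an isometry. Also $|\eta_z|\leq|\xi|$, and \eqref{nest2} follows from \eqref{nest}. Lemma~\ref{move} provides a function $v_z$ with centers $\eta_z$, with $v_z^*=u^*$ and $\E(v_z)\leq\E(u)$. Therefore $v_z$ solves \eqref{minpb} for every $z\in S^k$.

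\vskip4pt\noindent
{\bf Step II (bisection of the constraints).}
Define $\Psi:S^k\to\R^k$ by
$$
\Psi(z)=\int_\Omega\sgn(x_1)\,G(v_z)=\int_0^Mg(t)\int_{B_{r(t)}(\eta_z(t))}\sgn(x_1)\,dx\,dt.
$$
The inner integral is continuous and odd in $z$, and its modulus is at most $\LL^N(\{u>t\})$. By dominated convergence, $\Psi$ is continuous and odd. By the Borsuk--Ulam theorem, such a map vanishes at some $z\in S^k$ (if $k=0$, take $z=1$). For this $z$, the functions
$$
w_\pm(x)=v_z(\pm|x_1|,x')
$$
belong to $X$ and satisfy $\int_\Omega G(w_\pm)=c\pm\Psi(z)=c$. Since $\E(w_+)+\E(w_-)=2\E(v_z)=2m$, both solve \eqref{minpb}. By Proposition~\ref{PS}, both are round.

\vskip4pt\noindent
{\bf Step III (counting the centers).}
Fix $t\in(0,M)$ and let $\sigma=\phi_z(\xi_1(t))$. If $\sigma>0$, then
$$
\{w_+>t\}=B_{r(t)}\big((\sigma,\xi'(t))\big)\cup B_{r(t)}\big((-\sigma,\xi'(t))\big).
$$
This open set has width $2r(t)+2\sigma$ in the direction $e_1$ and $2r(t)$ in the direction $e_2$, so it is not equivalent to a ball. If $\sigma<0$, the same applies to $w_-$. Hence $\phi_z(\xi_1(t))=0$ for all $t$. By \eqref{zeros}, $\xi\cdot e_1$ takes at most $k$ nonzero values.

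As the problem is invariant under rotations, the same holds for $\xi\cdot e$, for every unit vector $e$. Any $k+1$ distinct nonzero points have distinct nonzero projections in a suitable direction. We conclude that
\begin{equation}\label{centers}
\text{for every nonnegative solution, $\xi$ takes at most $k$ nonzero values.}
\end{equation}

\vskip4pt\noindent
{\bf Step IV (counting the layers).}
Choose $d>0$ so that distinct points of the finite set $\xi((0,M))\cup\{0\}$ have distance at least $d$. Partition $(0,M)$ into the maximal intervals on which $\xi$ is constant. They are nondegenerate, because $\xi$ is right-continuous and takes finitely many values. If $s<t$ lie in different intervals, then $\xi(t')\neq\xi(s)$ for some $t'\in(s,t]$, and \eqref{nest} gives
\begin{equation}\label{gap}
r(s)-r(t)\geq r(s)-r(t')\geq d.
\end{equation}
Suppose that $\xi\neq0$ on $k+1$ of these intervals, say $I_1,\dots,I_{k+1}$. Define
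\begin{equation}\label{spread}
\eta=\frac{i\,d}{k+1}\,e_1\quad\text{on $I_i$},\qquad \eta=0\quad\text{elsewhere.}
\end{equation}
Then $|\eta|\leq|\xi|$, and \eqref{nest2} follows from \eqref{gap}. Since $\eta-\xi$ takes finitely many values, Lemma~\ref{move} applies with translations. It produces a solution with $k+1$ distinct nonzero centers, against \eqref{centers}.

So $\xi\neq0$ on at most $k$ of the intervals. Any two intervals on which $\xi=0$ are separated by one of these, hence there are at most $2k+1$ layers in all. Finally, if $t_i$ separates two layers, then $r$ jumps at $t_i$ by \eqref{gap}, which means that $\LL^N(\{u=t_i\})>0$. \qed

\section{Proof of Theorem~\ref{auto}}

\noindent
{\bf Step I (solutions of constant sign).}
If $u\geq0$, it has finitely many layers by Theorem~\ref{main}. Some translate of $u$ is a solution with no center at the origin, so there are at most $k$ layers. If $u\leq0$, we apply this to $-u$ and to the data $j(-s,t)$, $F(-s)$, $G(-s)$. In the same way, Proposition~\ref{PS} and Lemma~\ref{move} apply to nonpositive functions. From now on we assume \eqref{j2}.

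\vskip4pt\noindent
{\bf Step II (decoupling the two signs).}
We call a pair $(v_1,v_2)\in X\times X$ {\em admissible} if $v_1\geq0\geq v_2$ and $\int G(v_1)+\int G(v_2)=c$. The two supports may overlap. We claim that
\begin{equation}\label{pair}
\E(v_1)+\E(v_2)\geq m\qquad\text{for every admissible pair.}
\end{equation}
If both supports are compact, it suffices to translate them apart and add the two functions. We reduce the general case to this one by cutting off and then restoring the constraints.

We may assume that $J(v_\nu)<+\infty$ and, by Proposition~\ref{PS}, that $|v_\nu|=|v_\nu|^*$ for $\nu=1,2$. Let $V\subset\R^k$ be the span of the vectors $\int_AG(v_\nu)$, where $\nu=1,2$ and $A=\{\rho<|x|<\rho'\}$ with $0<\rho<\rho'<\infty$. Choose among them a basis $\big(\int_{A_i}G(v_{\nu_i})\big)_i$ of $V$, and choose $\delta>0$ so that $B_\delta(0)$ meets no $A_i$. The function $v_\nu$ is radial, continuous away from the origin, and tends to zero at infinity. Averaging over thin annuli, we find that $G(\theta v_\nu(x))\in V$ for all $x\neq0$ and $\theta\in[0,1]$.

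Let $\zeta:\R^+\to[0,1]$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put $v_{\nu,n}=\zeta(|x|/n)v_\nu$. Then $v_{\nu,n}\to v_\nu$ in $W^{1,p}(\R^N)$, and $v_{\nu,n}=v_\nu$ on $B_n(0)$. Since $v_\nu$ is bounded outside $B_\delta(0)$, \eqref{j2} gives $J(v_{\nu,n})\to J(v_\nu)$. The integrals of $F$ and $G$ converge by dominated convergence. The error in the constraints belongs to $V$, and therefore
$$
c-\sum_{\nu}\int G(v_{\nu,n})=\sum_i\varepsilon_{i,n}\int_{A_i}G(v_{\nu_i}),\qquad\text{with }\varepsilon_{i,n}\to0.
$$
Let $\psi_{\nu,n}(|x|)=\sum_{i:\,\nu_i=\nu}\varepsilon_{i,n}\chi_{A_i}(x)$ and, for large $n$, define
$$
T_{\nu,n}(x)=\frac{x}{|x|}\Big(N\int_0^{|x|}(1+\psi_{\nu,n}(\rho))\rho^{N-1}d\rho\Big)^{1/N},\qquad
w_{\nu,n}=v_{\nu,n}\circ T_{\nu,n}^{-1}.
$$
The map $T_{\nu,n}$ is bi-Lipschitz, has Jacobian $1+\psi_{\nu,n}$, is the identity on $B_\delta(0)$, and $DT_{\nu,n}\to{\rm Id}$ in $L^\infty$. For large $n$ we have $v_{\nu,n}=v_\nu$ on every $A_i$. A change of variables then shows that the compactly supported pair $(w_{1,n},w_{2,n})$ is admissible, and that
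$$
\E(w_{\nu,n})=\int\big[j(v_{\nu,n},\lambda_{\nu,n}|Dv_{\nu,n}|)-F(v_{\nu,n})\big](1+\psi_{\nu,n}),
$$
where $\lambda_{\nu,n}\to1$ uniformly and $\lambda_{\nu,n}=1$ on $B_\delta(0)$. By convexity and \eqref{j2},
$$
|j(s,\lambda t)-j(s,t)|\leq|\lambda-1|\,j(s,2t)\leq 2^p|\lambda-1|\,\alpha(|s|)t^p\qquad\text{for $0\leq\lambda\leq2$.}
$$
Using this outside $B_\delta(0)$, we get $\E(w_{\nu,n})\to\E(v_\nu)$, and \eqref{pair} follows.

\vskip4pt\noindent
{\bf Step III (counting the layers of a pair).}
We call an admissible pair {\em optimal} if equality holds in \eqref{pair}. The pair $(u^+,-u^-)$ is optimal. Let $(v_1,v_2)$ be any optimal pair. By \eqref{pair} and Proposition~\ref{PS}, each $|v_\nu|$ is round, with centers $\xi^\nu$. Moreover, applying Lemma~\ref{move} to either component preserves optimality.

We fold both components with the same $\phi_z$, as in Step I of Section~\ref{secmain}, and obtain optimal pairs $(v_{1,z},v_{2,z})$. The map $z\mapsto\sum_\nu\int\sgn(x_1)G(v_{\nu,z})$ is continuous and odd, so it has a zero $z\in S^k$. The two pairs
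$$
\big(v_{1,z}(\pm|x_1|,x'),\ v_{2,z}(\pm|x_1|,x')\big)
$$
are then admissible and their energies add up to $2m$. Hence they are optimal, and the moduli of their components are round. As in Step III of Section~\ref{secmain}, this gives $\phi_z(\xi^\nu\cdot e_1)\equiv0$ for $\nu=1,2$. By \eqref{zeros} and rotation invariance, $\xi^1$ and $\xi^2$ together take at most $k$ nonzero values. This holds for every optimal pair.

In particular, \eqref{gap} holds for both $u^+$ and $u^-$ with a common $d>0$. Suppose that their center functions have at least $k+1$ maximal intervals of constancy altogether. We select $k+1$ of them and assign new centers to both components by \eqref{spread}. As $\Omega=\R^N$ and $F$ is independent of $x$, Lemma~\ref{move} gives an optimal pair with $k+1$ distinct nonzero centers, a contradiction. \qed

\begin{remark}\rm
In Theorem~\ref{auto} with $k=1$ and $u\geq0$, condition \eqref{Cstar} is in fact automatically satisfied. Indeed, let
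$$
\sigma(\rho)=\tfrac12\LL^1(\{U'=0\}\cap(0,\rho)),\qquad T(x)=x+\sigma(|x|)e_1.
$$
The map $T$ is bi-Lipschitz, sends $B_\rho(0)$ onto $B_\rho(\sigma(\rho)e_1)$, and $DT={\rm Id}$ a.e.\ on $\{Du^*\neq0\}$. Hence $u^*\circ T^{-1}$ is equimeasurable with $u^*$ and has the same energy. It is therefore a solution, with centers $\sigma(r(t))e_1$. By Theorem~\ref{auto}, $\sigma\circ r$ is constant on $(0,M)$, which is \eqref{Cstar}.
\end{remark}

\section{Proof of Theorem~\ref{sharp}}

\noindent
{\bf Step I (the data).}
Fix $\kappa\in(1,p)$ and choose even $C^1$ functions $W,\Gamma_0,\Gamma_1,\dots,\Gamma_\ell$ with the following properties on $\R^+$.
\begin{itemize}
\item $W(s)=s^p$ for $s\leq\frac13$ and for $s\geq\ell+1$; $W(s)=|s-i|^\kappa$ for $|s-i|\leq\frac13$ and $i=1,\dots,\ell$; $W>0$ elsewhere.
\item $0\leq\Gamma_0(s)\leq s^{p+1}$, with $\Gamma_0(s)=s^{p+1}$ near $0$ and $\Gamma_0(s)=0$ for $s\geq\frac13$.
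\item For $i\geq1$, $\Gamma_i$ is nondecreasing, equal to $0$ for $s\leq i-\frac23$ and to $1$ for $s\geq i-\frac13$.
\end{itemize}
The only purpose of $\Gamma_0$ is to meet the nondegeneracy assumption of \cite{sq}. Let $L\geq2$ be a large number. The constants below do not depend on $L$. Put $\rho_i=(\ell+1-i)L$ and $\Lambda=\{i:y_i\neq0\}$. Let $\Omega=\R^N$; if $y_1=0$ we also allow $\Omega=B_{\rho_1}(0)$. Indexing the constraints by $i\in\Lambda$, we set
\begin{gather*}
F(r,s)=-W(s)+\sum_{i\notin\Lambda}\sgn(\rho_i-r)\Gamma_i(s),\qquad G_i=\Gamma_i+\Gamma_0,\\
c_i=\int_\Omega G_i(\bar u),\qquad\text{where}\quad\bar u(x)=\sum_{n=1}^\ell\min\{(\rho_n-|x|)^+,1\}.
\end{gather*}
Sums over $i\notin\Lambda$ run in $\{1,\dots,\ell\}$. Then \eqref{f2} holds and $|f|+|g|\leq C|s|^{p-1}$, so that we may take $X=W^{1,p}_0(\Omega)$. Also, $F$ is independent of $x\in\Omega$ in the two cases listed in the statement. Up to an additive constant, $\E$ coincides with
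$$
\widetilde\E(v)=\int_\Omega\big(|Dv|^p+W(v)\big)+\sum_{i\notin\Lambda}\int_\Omega\big|\Gamma_i(v)-\chi_{B_{\rho_i}(0)}\big|.
$$

\vskip4pt\noindent
{\bf Step II (existence of a radial minimizer).}
The function $\bar u$ takes integer values outside $\ell$ shells of width one. Hence $\widetilde\E(\bar u)\leq CL^{N-1}$ and $|c_i-\LL^N(B_{\rho_i}(0))|\leq CL^{N-1}$. Since $0\leq\Gamma_0\leq W$, every $v\in{\mathcal C}$ with $\widetilde\E(v)\leq\widetilde\E(\bar u)$ satisfies
\begin{equation}\label{est}
\int_\Omega\big(|Dv|^p+W(v)\big)+\sum_{i=1}^\ell\Big|\int_\Omega\Gamma_i(v)-\LL^N(B_{\rho_i}(0))\Big|\leq CL^{N-1}.
\end{equation}
Take a minimizing sequence $(u_n)$ of such functions. As the data are even, Proposition~\ref{PS} and \eqref{FG} allow us to assume $u_n=|u_n|^*$. Since $|s|^p\leq C(W(s)+\Gamma_1(s))$, the sequence is bounded in $W^{1,p}_0(\Omega)$. A subsequence converges weakly and a.e.\ to some $u=u^*$.

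Being radially nonincreasing and bounded in $L^p$, the $u_n$ tend to zero at infinity uniformly in $n$. The functions $G_i$ are bounded, and equal to $|s|^{p+1}$ near zero. Thus $\int_{\{|x|>\rho\}}G_i(u_n)\to0$ as $\rho\to\infty$, uniformly in $n$, and dominated convergence gives $u\in{\mathcal C}$. By weak lower semicontinuity and Fatou's lemma, applied to $\widetilde\E$, $u$ solves \eqref{minpb}. In particular it satisfies \eqref{est}.

\vskip4pt\noindent
{\bf Step III (wide plateaus).}
Let $1\leq i\leq\ell$ and $i-\frac23\leq t\leq i-\frac13$. The measures of $\{u>t\}$ and $\{u\geq t\}$ differ from $\int_\Omega\Gamma_i(u)$ by at most
$$
\LL^N\big(\{i-\tfrac23\leq u\leq i-\tfrac13\}\big)\leq C\int_\Omega W(u)\leq CL^{N-1}.
$$
Since $\rho_i\geq L$, \eqref{est} shows that the radii of these two balls differ from $\rho_i$ by at most a constant $C_1$. For large $L$ it follows that $M>\ell-\frac13$ and, for $1\leq i<\ell$, that
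$$
|u-i|<\tfrac13\qquad\text{on }A_i=\{\rho_{i+1}+C_1<|x|<\rho_i-C_1\}.
$$
The function $u$ is continuous on $A_i$, and $\Gamma_0,\dots,\Gamma_\ell$ are constant on $(i-\frac13,i+\frac13)$. So small variations in $C_c^\infty(A_i)$ do not affect the constraints, and $w=u-i$ is a weak solution of
\begin{equation}\label{eq}
-p\Delta_pw+\kappa|w|^{\kappa-2}w=0\qquad\text{in }A_i.
\end{equation}

We now use the standard dead core barrier $\bar w(x)=\varepsilon|x-y|^{p/(p-\kappa)}$. A direct computation gives $\Delta_p\bar w=C(N,p,\kappa)\,\varepsilon^{p-\kappa}\bar w^{\kappa-1}$. Hence $\bar w$ is a supersolution of \eqref{eq} for a small $\varepsilon>0$ depending only on $N,p,\kappa$. Define $\rho_0$ by $\varepsilon\rho_0^{p/(p-\kappa)}=\frac13$. If the closure of $B_{\rho_0}(y)$ lies in $A_i$, testing with $(\pm w-\bar w)^+$ on this ball gives $|w|\leq\bar w$ there, so that $w(y)=0$. Thus $u=i$ on an annulus of width at least $L-C_2$, where $C_2=2C_1+2\rho_0$. Consequently
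\begin{equation}\label{room}
r(s)-r(t)\geq L-C_2\qquad\text{whenever $0<s<i\leq t<M$ and $1\leq i<\ell$.}
\end{equation}

\vskip4pt\noindent
{\bf Step IV (displacing the layers).}
For $t\in(0,M)$, let $\eta(t)=y_i$ if $i-1\leq t<i$ with $i<\ell$, and $\eta(t)=y_\ell$ if $t\geq\ell-1$. If $L\geq C_2+2\max_i|y_i|$, then \eqref{room} implies \eqref{nest2}. When $\Omega$ is a ball, the displaced balls stay in $\Omega$, because they are nested and $y_1=0$. Lemma~\ref{move} gives a function $v$, equimeasurable with $u$ and with $J(v)=J(u)$, which consists of $\ell$ layers with centers $y_1,\dots,y_\ell$. For $i\notin\Lambda$ we have $\{v>t\}=\{u>t\}$ for $i-1<t<i$, hence $\Gamma_i(v)=\Gamma_i(u)$ a.e. Therefore $v\in{\mathcal C}$ and $\widetilde\E(v)=\widetilde\E(u)$, so $v$ is the desired solution.

Finally, let $p<N$, $\ell=2$, $\Lambda=\{2\}$ and $\Omega=B_{\rho_1}(0)$. Dividing $G_2$ by $c_2>0$, we bring the constraint to the form $\int_\Omega G(v)=1$ used in \cite{sq}. The integrand $t^p$ satisfies the conditions imposed there on $j$. The functions $f$ and $g$ are continuous and independent of $x$, with $|f(s)|\leq C+C|s|^{p^*-1}$ and $|g(s)|\leq C|s|^{p-1}$. Moreover $g(s)\neq0$ for small $s\neq0$, so that $g(w)\not\equiv0$ for every nonzero $w\in W^{1,p}_0(\Omega)$. These are the remaining assumptions of \cite{sq} on the data. Since $v$ has two level sets which are balls with different centers, it is not radially symmetric about any point. \qed

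\end{document}
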